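\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\bb}{\mathsf b}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\csp}{\mathsf{csp}}
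\newcommand{\str}{\mathsf{str}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\modl}{\text{--}\mathsf{mod}}
\newcommand{\contra}{\text{--}\mathsf{contra}}
\newcommand{\tors}{\text{-}\mathsf{tors}}
\newcommand{\ctra}{\text{-}\mathsf{ctra}}
\newcommand{\co}{\text{-}\mathsf{co}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Matlis equivalence in arbitrary dimension]
{Triangulated Matlis equivalence \\ in arbitrary projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $S$ be a multiplicative subset in a commutative ring $R$ with
bounded $S$-torsion.
 Positselski proved that $S$-torsion modules and $S$-contramodules
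have equivalent conventional and absolute derived categories when
$S^{-1}R$ has projective dimension at most~$1$.
 We remove the assumption on the projective dimension.
 The category of contramodules is unchanged, and it is derived with
respect to its own kernel--cokernel pairs.
 We also replace bounded torsion by a necessary and sufficient condition.
 The equivalence extends to all injective epimorphisms of associative
rings $R\to U$ with $\Tor_1^R(U,U)=0$, whatever the flat and projective
dimensions of~$U$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

 Torsion abelian groups and reduced cotorsion abelian groups look quite
different, yet Harrison~\cite{Harr} found two equivalences between
large classes of the former and of the latter.
 Matlis~\cite{Mat} proved both equivalences for modules over any
commutative domain.
 Positselski~\cite{PMat} recognized them as parts of one equivalence
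of derived categories.

 To state his theorem, let $S$ be a multiplicative subset in
a commutative ring~$R$.
 A module $M$ is \emph{$S$-torsion} if $S^{-1}M=0$, and a module $C$ is
an \emph{$S$-contramodule} if
$\Hom_R(S^{-1}R,C)=0=\Ext^1_R(S^{-1}R,C)$.
 The main result of~\cite{PMat}, Theorem~7.6, is a triangulated
equivalence
\begin{equation} \label{matlis}
 \sD^\star(R\modl_{S\tors})\simeq\sD^\star(R\modl_{S\ctra})
\end{equation}
for the \emph{conventional} symbols $\star=\bb$, $+$, $-$, $\varnothing$
and the \emph{absolute} symbols $\star=\abs+$, $\abs-$,~$\abs$.
 There are two assumptions: $\pd_RS^{-1}R\le1$, and the $S$-torsion
of $R$ is annihilated by one element of~$S$.

 The first assumption is absent from Matlis' theory, and it is singled
out in~\cite[Remark~5.5]{PMat} as apparently unavoidable.
 It already excludes the ring $\mathbb C[x,y]$ with its set of nonzero
elements~\cite{Kap}.
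 The later versions of~\eqref{matlis} known to us retain it.
 Chen and Xi~\cite[Corollary~1.3]{CX} and Bazzoni and
Positselski~\cite{BP} replace the localization by a ring epimorphism
$u\colon R\to U$.
 They consider the \emph{$u$-comodules}, defined by the vanishing of
$\Tor^R_{0,1}(U,{-})$, and the \emph{$u$-contramodules}, defined by
the vanishing of $\Ext_R^{0,1}(U,{-})$, and obtain an equivalence
\begin{equation} \label{matlis-u}
 \sD^\star(R\modl_{u\co})\simeq\sD^\star(R\modl_{u\ctra}).
\end{equation}
 For this they assume that $u$ is homological, that $U$ has flat
dimension at most~$1$ on the right and projective dimension at most~$1$
on the left, and that
\begin{equation} \label{conditions}
 \Hom_R(U/R,R)=0,\qquad (U/R)\ot_RJ=0
 \text{ \ for all injective $J$}.
\end{equation}
 Here $U/R=\coker u$.
 The conditions~\eqref{conditions} hold whenever $u$ is injective.

 In this paper we delete the bounds on the dimensions, leaving
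the categories of modules as they are.
 The role of the bound $\pd U\le1$ is to make contramodules closed under
cokernels.
 Without it, one has to say what an exact sequence of contramodules is.
 We take the notion that every additive category carries: a short exact
sequence is a pair of morphisms, each of which is the kernel or
the cokernel of the other \emph{in that category}.
 Derived categories of this kind are familiar from the theory of
one-sided exact categories~\cite{BC,HR,HKRW}.
 For an abelian category they are the usual ones, so \eqref{matlis}
and~\eqref{matlis-u} keep their meaning in all the cases mentioned above.

 Our main result, Theorem~\ref{main}, says that \emph{the equivalence
\eqref{matlis-u} holds, for all seven symbols, for every ring
epimorphism satisfying $\Tor_1^R(U,U)=0$ and~\eqref{conditions}}.
 In particular, \emph{the equivalence~\eqref{matlis} holds for every
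multiplicative subset in every commutative domain}, and more generally
whenever the $S$-torsion in $R$ is bounded.
 The theorem also covers all injective universal localizations, as
these satisfy $\Tor_1^R(U,U)=0$ \cite[Chapter~4]{Sch}.

 The key observation is that a complex of contramodules is exact in
the category of contramodules if and only if its cohomology modules
are $U$-modules.
 This lets us compare both sides of~\eqref{matlis-u} directly with
the quotient of the derived category of $R$-modules by the complexes
with $U$-module cohomology.
 Unlike in~\cite{PMat,CX,BP}, we never embed that quotient back into
the derived category.
 It is the right adjoint embedding that needs finite projective
dimension.

 One may then ask whether~\eqref{matlis} holds with no assumptions at all.
 We construct a natural functor from the left-hand side to
the right-hand side for every pair $(R,S)$, and determine when it is
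an equivalence (Theorem~\ref{criterion}).
 Let $\overline R$ be the largest quotient ring of $R$ with
$\Hom_R(S^{-1}R,\overline R)=0$.
 The necessary and sufficient condition is that \emph{for every $s\in S$
there exists $t\in S$ with $\Ann_{\overline R}(st)=\Ann_{\overline R}(t)$}.
 In Example~\ref{counterexample} the two bounded derived categories are
not equivalent by any functor.
 For noncommutative rings we only prove that \eqref{conditions}
is sufficient.

 The last section treats the case when $S$ consists of nonzero-divisors,
and shows that our notion of exactness is the appropriate one.
 The exact structure induced from $R\modl$ gives the same derived
categories of contramodules only when $\pd_RS^{-1}R\le1$.
 On the smaller category of strong contramodules, it does so precisely
when $\pd_RS^{-1}R<\infty$.
 Finally, in every projective dimension, both sides of~\eqref{matlis}
are the derived categories of an abelian category with enough projective
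objects.

\Section{Preliminaries} \label{prelim-secn}

 Throughout, $u\colon R\to U$ is an epimorphism of associative rings
with $\Tor_1^R(U,U)=0$, and modules are left modules.
 Put $\sA=R\modl$, and let $\sW\subset\sA$ be the full subcategory
of $U$-modules.
 It is closed under kernels and cokernels, and its inclusion has a left
adjoint $u^*=U\ot_R{-}$ and a right adjoint $u^!=\Hom_R(U,{-})$.
 Presenting $W\in\sW$ as a quotient of a free $U$-module, one finds
that $\Tor_1^R(U,W)=0$.
 The five lemma, applied to the maps $M\to U\ot_RM$, then shows that
$\sW$ is closed under extensions.

 The lemmas, propositions, and corollary of
Sections~\ref{prelim-secn}--\ref{equivalence-secn} use only
the following facts: $\sA$ is abelian with enough projective and
injective objects; $\sW$ is closed under kernels, cokernels, and
extensions; and the inclusion of $\sW$ has both adjoints.
 These facts survive the passage to the opposite categories, so each
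of those statements has a valid dual.

 A module $C$ is \emph{reduced} if $\Hom_R(W,C)=0$ for all $W\in\sW$.
 It is a \emph{contramodule} if, in addition, $\Ext^1_R(W,C)=0$ for all
$W\in\sW$.
 Dually, $M$ is a \emph{comodule} if $\Hom_R(M,W)=0=\Ext_R^1(M,W)$ for
all $W\in\sW$.
 By dimension shifting in $\sW$, it suffices to take $W=U$ in the first
case and $W=\Hom_\Z(U,\Q/\Z)$ in the second.
 So these are the $u$-contramodules and $u$-comodules of
the introduction, that is, the perpendicular categories of Geigle and
Lenzing~\cite{GL}.
 We write
$$
 \sC=R\modl_{u\ctra}\quad\text{and}\quad\sT=R\modl_{u\co}.
$$

 As in~\cite{BP}, a module $A$ is \emph{cospecial} if the map $u^!A\to A$
is injective, or equivalently, $\Hom_R(U/R,A)=0$.
 Dually, $A$ is \emph{special} if the map $A\to u^*A$ is surjective,
or equivalently, $(U/R)\ot_RA=0$.
 The class $\sA^\csp$ of cospecial modules is closed under submodules
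and finite direct sums.
 It contains $\sW$ and all the reduced modules.
 We call a morphism a \emph{$u$-isomorphism} if its kernel and cokernel
belong to~$\sW$.

 The first lemma is standard; cf.~\cite[Lemmas~1.3, 1.4, and~1.10]{PMat}.

\begin{lem} \label{basic}
 Let $C$ be a contramodule. \par
\textup{(a)} A submodule $A\subset C$ is a contramodule if and only if
$C/A$ is reduced.
 In particular, the kernel of a morphism of contramodules is
a contramodule. \par
\textup{(b)} Every $u$-isomorphism $f\colon A\to B$ induces a bijection
$\Hom_R(B,C)\to\Hom_R(A,C)$.
\end{lem}

\begin{proof}
 In part~(a), the module $A$ is reduced and
$\Hom_R(W,C/A)\simeq\Ext_R^1(W,A)$ for $W\in\sW$.
 For the second assertion, note that the image of a morphism into
a contramodule is reduced.
 In part~(b), every map $A\to C$ vanishes on $\ker f$.
 It then extends uniquely from $f(A)$ to $B$, because
$\Hom_R(\coker f,C)=0=\Ext^1_R(\coker f,C)$.
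\end{proof}

 The next lemma is a universal extension construction.
 For a localization it is contained in~\cite[Lemma~1.7(b)]{PMat}, which
goes back to Matlis; see also~\cite[Lemma~2.6(b)]{BP}.
 We give a proof that uses only the self-dual facts listed above.

\begin{lem} \label{delta}
 For every cospecial module $A$ there is a $u$-isomorphism
$\delta_A\colon A\to\Delta(A)$ with $\Delta(A)\in\sC$.
 This defines an additive functor $\Delta\colon\sA^\csp\to\sC$, left
adjoint to the inclusion, with the adjunction unit~$\delta$.
\end{lem}

\begin{proof}
 Put $N=A/u^!A$.
 Given a map $W\to N$ with $W\in\sW$, the fibre product $W\times_NA$ is
an extension of $W$ by $u^!A$, so it belongs to~$\sW$.
 Its map to $A$ therefore lands in $u^!A$, and the map $W\to N$ vanishes.
 Thus $N$ is reduced.

 Choose an exact sequence $0\to N\to J\to Z\to0$ with $J$ injective.
 The object $u^!J$ is injective in $\sW$, since $u^!$ is right adjoint to
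an exact functor.
 The map $u^!J\to u^!Z$ is injective, since $u^!N=0$.
 Hence $u^!Z=u^!J\oplus V$ with $V\in\sW$.
 Pulling our sequence back along $V\to Z$, we get an exact sequence
$$
 0\rarrow N\rarrow C\rarrow V\rarrow0.
$$
 By construction, its connecting map $\Hom_R(W,V)\to\Ext^1_R(W,N)$ is
bijective for every $W\in\sW$.
 The injectivity of these maps shows that $C$ is reduced.

 Consider an exact sequence $0\to C\to X\to W\to0$ with $W\in\sW$.
 Then $X/N\in\sW$.
 By the surjectivity of the connecting map for $X/N$, there is a morphism
$r\colon X\to C$ which is the identity on~$N$.
 The difference $r|_C-\id_C$ factors through $V$, so it vanishes.
 Thus the sequence splits, and $C$ is a contramodule.
 The composition $A\to N\to C$ has kernel $u^!A$ and cokernel~$V$.
 The last assertion of the lemma follows from Lemma~\ref{basic}(b).
\end{proof}

\Section{Exact Complexes of Contramodules}

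 Let $\sE$ be an additive category.
 A \emph{kernel--cokernel pair} in $\sE$ is a pair of morphisms
$i\colon E'\to E$ and $p\colon E\to E''$ such that $i$ is a kernel
of $p$ and $p$ is a cokernel of $i$ in~$\sE$.
 A complex is \emph{exact in\/ $\sE$} if it is obtained by splicing
such pairs.

 We denote by $\Hot^\star(\sE)$ the homotopy category of complexes which
are bounded for $\star=\bb$, bounded below for $\star=+$ or $\abs+$,
bounded above for $\star=-$ or $\abs-$, and arbitrary for
$\star=\varnothing$ or~$\abs$.
 For a conventional symbol, $\sD^\star(\sE)$ is the quotient of
$\Hot^\star(\sE)$ by the thick subcategory generated by the exact
complexes.
 For an absolute symbol, one divides instead by the thick subcategory
generated by the total complexes of those sequences
$X'\to X\to X''$ of complexes which are kernel--cokernel pairs in
every degree.
 The categories $\sD^\star(\sE)$ depend only on the additive category
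$\sE$, and are the usual ones when $\sE$ is abelian.

 Call a complex of modules \emph{$u$-acyclic} if all its cohomology
modules belong to~$\sW$.
 If two complexes in a short exact sequence are $u$-acyclic, so is
the third.
 The $u$-acyclic complexes form a thick subcategory of the homotopy
category.

\begin{prop} \label{exactness}
\textup{(a)} A complex $0\to C'\to C\to C''\to0$ of contramodules is
a kernel--cokernel pair in\/ $\sC$ if and only if it is $u$-acyclic.
 In this case the sequence of modules $0\to C'\to C\to C''$ is exact.
\par
\textup{(b)} A complex of contramodules is exact in\/ $\sC$ if and only
if it is $u$-acyclic.
\end{prop}

\begin{proof}
 By Lemma~\ref{basic}(a), kernels in $\sC$ exist and agree with kernels
in~$\sA$.
 Given a kernel--cokernel pair, the module $C/C'$ is reduced by the same
lemma.
 So the cokernel of $C'\to C$ in $\sC$ is the composition
$C\to C/C'\to\Delta(C/C')$.
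 As $\delta$ is a $u$-isomorphism, the complex is $u$-acyclic.

 Conversely, assume $u$-acyclicity.
 The cohomology modules at $C'$ and at $C$ belong to $\sW$ and are
reduced by Lemma~\ref{basic}(a), so they vanish.
 Hence $C'\to C$ is the kernel of $C\to C''$, and $C/C'\to C''$ is
a $u$-isomorphism.
 By Lemma~\ref{basic}(b), the map $C\to C''$ is the cokernel of $C'\to C$
in~$\sC$.

 In part~(b), let $Z^n\subset C^n$ be the modules of cocycles, which are
contramodules.
 The complex is exact in $\sC$ if and only if all the sequences
$Z^n\to C^n\to Z^{n+1}$ are kernel--cokernel pairs.
 By part~(a), this means that the cokernels of the maps
$C^n\to Z^{n+1}$ belong to~$\sW$.
\end{proof}

\begin{rem}
 The proof shows that every monomorphism $C'\to C$ in $\sC$ begins
a kernel--cokernel pair.
 Its pushout in $\sA$ along a morphism of contramodules $C'\to D$ is
an extension $N$ of $C/C'$ by~$D$.
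 So $N$ is reduced and embeds into $\Delta(N)$, which is the pushout
in~$\sC$.
 Thus monomorphisms in $\sC$ are stable under pushouts, and $\sC$ is
an \emph{inflation-exact} category in the sense of~\cite{BC,HR,HKRW}.
 Our conventional derived categories of $\sC$ are the ones defined
in those papers.
 We will not need their results.
\end{rem}

 To compare categories of modules, we use a second construction.
 Let $\sE\subset\sA$ be a full additive subcategory.
 A \emph{finite $u$-acyclic sequence} is a complex of complexes
\begin{equation} \label{sequence}
 0\rarrow X_0\rarrow X_1\rarrow\dotsb\rarrow X_m\rarrow0
\end{equation}
such that $0\to X_0^n\to\dotsb\to X_m^n\to0$ is $u$-acyclic for
every~$n$.
 For a conventional symbol, let $\sN^\star(\sE)\subset\Hot^\star(\sE)$
consist of the $u$-acyclic complexes.
 For an absolute symbol, let $\sN^\star(\sE)$ be the thick subcategory
generated by the total complexes of finite $u$-acyclic sequences with
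all $X_j\in\Hot^\star(\sE)$.
 Put
$$
 \sD_u^\star(\sE)=\Hot^\star(\sE)/\sN^\star(\sE).
$$
 For every symbol, $\sN^\star(\sE)$ contains the complexes with terms in
$\sW\cap\sE$, the cones of termwise $u$-isomorphisms, and the total
complexes of short exact sequences of complexes in~$\sE$.
 For a conventional symbol, $\sD_u^\star(\sA)$ is the quotient of
$\sD^\star(R\modl)$ by the complexes with cohomology in~$\sW$.

\begin{cor} \label{intrinsic}
 One has\/ $\sD_u^\star(\sC)=\sD^\star(\sC)$ and\/
$\sD_u^\star(\sT)=\sD^\star(\sT)$ for all seven symbols.
\end{cor}

\begin{proof}
 By duality it suffices to treat~$\sC$.
 The conventional case is Proposition~\ref{exactness}(b).
 In the absolute case, by Proposition~\ref{exactness}(a), we only have to
show that the total complex of a sequence~\eqref{sequence} in $\sC$
vanishes in $\sD^\star(\sC)$.

 Put $Z_j=\ker(X_j\to X_{j+1})$.
 By Proposition~\ref{exactness}, $Z_0=0$ and the sequences
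$Z_j\to X_j\to Z_{j+1}$ are termwise kernel--cokernel pairs.
 Let $Y_j=\Tot(Z_j\to X_j\to\dotsb\to X_m)$.
 The cone of the natural map $\Tot(Z_j\to X_j\to Z_{j+1})\to Y_j$ is
homotopy equivalent to $Y_{j+1}$, up to a shift.
 Since $Y_m$ is contractible, $Y_0$ vanishes in $\sD^\star(\sC)$.
\end{proof}

\Section{The Triangulated Equivalence} \label{equivalence-secn}

 The following proposition is a version of the usual theorem on finite
resolutions, as used in~\cite[Theorem~6.4]{PMat};
cf.~\cite[Section~A.5]{Pcosh}.
 We have to prove it anew, because the sequences~\eqref{sequence} need
not be exact.

\begin{prop} \label{resolution}
 Let\/ $\sE\subset\sE'\subset\sA$ be full additive subcategories.
 Assume that\/ $\sE$ is closed under submodules and every module in\/
$\sE'$ is a quotient of a module in\/~$\sE$.
 Then the inclusion induces an equivalence\/
$\sD_u^\star(\sE)\simeq\sD_u^\star(\sE')$ for all seven symbols.
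\end{prop}

\begin{proof}
 Given $X\in\Hot^\star(\sE')$, choose surjections $E^n\to X^n$ with
$E^n\in\sE$, taking $E^n=0$ when $X^n=0$.
 Let $P$ be the direct sum of the complexes $\id\colon E^n\to E^n$ placed
in the degrees $n$ and~$n+1$.
 We get a termwise surjection $P\to X$, whose kernel $\Omega$ is
a complex in~$\sE$.
 The cone of the natural map $\Tot(\Omega\to P)\to X$ belongs
to $\sN^\star(\sE')$.
 By the standard lemma on Verdier quotients~\cite[Section~10.2]{KS},
it follows that
$$
 \Hot^\star(\sE)/(\Hot^\star(\sE)\cap\sN^\star(\sE'))
 \simeq\sD_u^\star(\sE').
$$
 It remains to show that the intersection equals $\sN^\star(\sE)$.
 For a conventional symbol this holds by definition, so let $\star$
be absolute.

 Call $Y\in\Hot^\star(\sE')$ \emph{negligible} if for every morphism
$F\to Y$ with $F\in\Hot^\star(\sE)$ there is a morphism $F'\to F$ in
$\Hot^\star(\sE)$, with the cone in $\sN^\star(\sE)$, such that
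the composition $F'\to Y$ is homotopic to zero.
 Negligible complexes are closed under shifts and direct summands.
 They are also closed under extensions.
 Indeed, let $Y_1\to Y_2\to Y_3\to Y_1[1]$ be a distinguished triangle
with $Y_1$ and $Y_3$ negligible, and let $F\to Y_2$ be given.
 Choose $F'\to F$ annihilating the composition $F\to Y_3$.
 Lift $F'\to Y_2$ to $Y_1$, and choose $F''\to F'$ annihilating the lift.
 The cone of $F''\to F$ lies in $\sN^\star(\sE)$ by the octahedron axiom.

 Now let $Y$ be the total complex of a finite $u$-acyclic
sequence~\eqref{sequence} in~$\sE'$.
 Choose surjections $E_j^n\to X_j^n$ as before.
 Let $P$ be the direct sum of the square bicomplexes consisting of four
copies of $E_j^n$, in the bidegrees $\{j,j+1\}\times\{n,n+1\}$, with
identity differentials.
 Then $P$ surjects onto the bicomplex $(X_j^n)$, and the kernel $\Omega$
has terms in~$\sE$.
 For fixed $n$, the complex $P_\bu^n$ is contractible and $X_\bu^n$ is
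$u$-acyclic, so $\Omega_\bu^n$ is $u$-acyclic.
 Hence $\Tot\Omega\in\sN^\star(\sE)$.

 Given a map of complexes $F\to Y$ with $F\in\Hot^\star(\sE)$, put
$F'=F\times_Y\Tot P$.
 This is a subcomplex of $F\oplus\Tot P$, so its terms belong to~$\sE$.
 The short exact sequence
$$
 0\rarrow\Tot\Omega\rarrow F'\rarrow F\rarrow0
$$
shows that the cone of $F'\to F$ lies in $\sN^\star(\sE)$.
 The composition $F'\to Y$ factors through the contractible complex
$\Tot P$.
 So $Y$ is negligible.

 Thus every object of $\sN^\star(\sE')$ is negligible.
 If such an object lies in $\Hot^\star(\sE)$, then its identity morphism
vanishes in $\sD_u^\star(\sE)$, and it belongs to the thick subcategory
$\sN^\star(\sE)$.
\end{proof}

\begin{prop} \label{reflection}
 For all seven symbols, the inclusion\/ $\sC\to\sA^\csp$ and the functor
$\Delta$, applied termwise, induce mutually inverse equivalences\/
$\sD_u^\star(\sC)\simeq\sD_u^\star(\sA^\csp)$.
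\end{prop}

\begin{proof}
 For a complex $X$ of cospecial modules, $\delta_X\colon X\to\Delta(X)$
is a termwise $u$-isomorphism, so its cone is $u$-acyclic.
 Hence $\Delta$ preserves $u$-acyclic complexes, and consequently it
preserves finite $u$-acyclic sequences.
 So $\Delta$ takes $\sN^\star(\sA^\csp)$ into $\sN^\star(\sC)$, and both
functors descend to the quotient categories.
 The map $\delta_X$ is invertible in $\sD_u^\star(\sA^\csp)$, and it is
an isomorphism of complexes when the terms of $X$ are contramodules.
\end{proof}

 We can now prove the main theorem.

\begin{thm} \label{main}
 Let $u\colon R\to U$ be a ring epimorphism with\/ $\Tor_1^R(U,U)=0$,
and let\/ $\star=\bb$, $+$, $-$, $\varnothing$, $\abs+$, $\abs-$,
or\/~$\abs$. \par
\textup{(a)} If\/ $\Hom_R(U/R,R)=0$, then the inclusion induces
an equivalence\/ $\sD^\star(R\modl_{u\ctra})\simeq\sD_u^\star(R\modl)$.
\par
\textup{(b)} If $(U/R)\ot_RJ=0$ for all injective modules $J$, then
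the inclusion induces an equivalence\/
$\sD^\star(R\modl_{u\co})\simeq\sD_u^\star(R\modl)$. \par
\textup{(c)} If both conditions hold, in particular if $u$ is injective,
then there is a triangulated equivalence
$$
 \sD^\star(R\modl_{u\co})\simeq\sD^\star(R\modl_{u\ctra}).
$$
\end{thm}

\begin{proof}
 In part~(a), every projective module embeds into a product of copies
of $R$, so it is cospecial.
 Hence Proposition~\ref{resolution} applies to $\sA^\csp\subset\sA$.
 Together with Corollary~\ref{intrinsic} and
Proposition~\ref{reflection}, it gives
$$
 \sD^\star(\sC)=\sD_u^\star(\sC)\simeq\sD_u^\star(\sA^\csp)
 \simeq\sD_u^\star(\sA).
$$
 In part~(b), every injective module is special, and the dual argument
applies.

 If $u$ is injective, then $R$ is a submodule of $U\in\sW$, and every
injective module $J$ is a quotient of $\Hom_R(U,J)\in\sW$.
 So $R$ is cospecial and $J$ is special.
\end{proof}

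\begin{rem} \label{explicit}
 The equivalence in part~(c) extends both Matlis functors.
 A complex $M$ of cospecial comodules goes to $\Delta(M)$.
 Now let $M$ be a complex of comodules which are quotients of
$U$-modules.
 There is a short exact sequence of complexes
$$
 0\rarrow\Hom_R(U/R,M)\rarrow\Hom_R(U,M)\rarrow M\rarrow0.
$$
 Its left term is a complex of contramodules~\cite[Lemma~1.4(a)]{BP},
and its middle term vanishes in $\sD_u^\star(\sA)$.
 So $M$ goes to $\Hom_R(U/R,M)[1]$, naturally in~$M$.
\end{rem}

\Section{The Optimal Condition on the Torsion}

 From now on, $R$ is commutative and $U=S^{-1}R$ for a multiplicative
subset $S\subset R$.
 Then $\sT=R\modl_{S\tors}$ is abelian and $\sC=R\modl_{S\ctra}$.
 Our reduced modules are the $S$-h-reduced modules of~\cite{PMat}.
 They are closed under submodules, extensions, and products, and they
include every module annihilated by an element of~$S$.

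 Let $K^\bu$ be the complex $R\to U$ in the degrees $-1$ and~$0$.
 A complex $X$ is $u$-acyclic if and only if $X\to U\ot_RX$ is
a quasi-isomorphism, that is, if and only if $K^\bu\ot_RX$ is acyclic.
 Applying this also to the rows of~\eqref{sequence}, we get for every
symbol a functor
$$
 \Psi=K^\bu[-1]\ot_R{-}\,\colon\ \sD_u^\star(\sA)\rarrow\sD(R\modl).
$$
 It takes every complex of torsion modules to itself.

 Let $\sF\subset\sT$ be the class of reduced torsion modules.
 It is closed under submodules.
 Every torsion module is a quotient of a direct sum of modules $R/sR$
with $s\in S$, and such a sum belongs to~$\sF$.
 (The use of a generating torsion-free class comes from the tilting
theory of Happel, Reiten, and Smal\o~\cite{HRS}.)
 By Propositions~\ref{resolution} and~\ref{reflection} and
Corollary~\ref{intrinsic}, we obtain, with no assumptions on $R$ and $S$,
the \emph{Matlis functor}
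$$
 \Phi^\star\colon\ \sD^\star(\sT)\simeq\sD_u^\star(\sF)
 \overset\Delta\rarrow\sD^\star(\sC).
$$
 Via $\delta$, it commutes with the functors from both sides
to $\sD_u^\star(\sA)$.
 So $\Phi^\star$ is the equivalence of Theorem~\ref{main}(c) whenever that
theorem applies.
 On the underlying complexes of modules, its inverse is then given by
$\Psi$, which is the functor of~\cite[Theorem~4.6]{PMat}.

 Let $I\subset R$ be the intersection of all the ideals $I'$ for which
$R/I'$ is reduced in the above sense.
 Then $\overline R=R/I$ is the largest quotient of $R$ satisfying
$\Hom_R(U,\overline R)=0$.

\begin{lem} \label{bar}
 One has $sI=I$ for all $s\in S$.
 Replacing $R$ by $\overline R$ and $S$ by its image changes neither
the categories\/ $\sT$, $\sF$, and\/ $\sC$ nor the functor\/~$\Phi^\star$.
\end{lem}

\begin{proof}
 The module $R/sI$ is an extension of $R/I$ by $I/sI$, so it is reduced,
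and $sI=I$.
 It follows that $I$ annihilates all torsion modules.
 It also annihilates all reduced modules, as their cyclic submodules
are reduced.
 Since $U$ is flat,
$\Ext^n_R(U,C)\simeq\Ext^n_{\overline R}(S^{-1}\overline R,C)$ for
every $\overline R$-module~$C$.
 So the three categories are unchanged.
 So is the functor $\Delta\colon\sF\to\sC$, which is defined by
a universal property.
\end{proof}

\begin{thm} \label{criterion}
 For any multiplicative subset $S$ in any commutative ring $R$,
the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the functor\/
$\Phi^\star\colon\sD^\star(R\modl_{S\tors})\to\sD^\star(R\modl_{S\ctra})$
is an equivalence for all seven symbols;
\item the functor\/ $\Phi^\star$ is essentially surjective for at least
one symbol;
\item for every $s\in S$ there exists $t\in S$ such that\/
$\Ann_{\overline R}(st)=\Ann_{\overline R}(t)$.
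\end{enumerate}
\end{thm}

\begin{proof}
 By Lemma~\ref{bar} we may assume that $R=\overline R$.
 Then $R$ is cospecial.
 The implication (i)$\Longrightarrow$(ii) is trivial.

 (iii)$\Longrightarrow$(i).
 By Theorem~\ref{main}, it suffices to show that the map $J\to S^{-1}J$
is surjective for every injective module~$J$.
 For any $r\in R$, the injectivity of $J$ implies that $rJ$ consists of
all the elements annihilated by $\Ann_R(r)$.
 So, for $s$ and $t$ as in~(iii), we have $tJ=stJ$.
 Given $j\in J$, write $tj=stj'$; then $j/s=j'/1$ in $S^{-1}J$.

 (ii)$\Longrightarrow$(iii).
 There is a complex $M$ in $\sF$ with $\Delta(M)\simeq\Delta(R)$ in
$\sD^\star(\sC)$.
 Then $M\simeq R$ in $\sD_u^\star(\sA)$.
 Applying $\Psi$, we get an isomorphism $K^\bu[-1]\simeq M$
in $\sD(R\modl)$.

 Fix $s\in S$, and let $T_s$ be the complex $s\colon R\to R$ in
the degrees $0$ and~$1$.
 Map it to $K^\bu[-1]$ by the identity in degree~$0$ and by $1\mapsto1/s$
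in degree~$1$.
 This map is injective on $H^0(T_s)=\Ann_R(s)$.
 Since $T_s$ is a finite complex of projective modules, the composition
$T_s\to M$ in the derived category is represented by a map of complexes.
 Let $m\in M^0$ be the image of $1\in T_s^0$.
 Then $xm\ne0$ for every nonzero $x\in\Ann_R(s)$.
 Choose $t\in S$ with $tm=0$.
 If $sty=0$, then $x=ty$ lies in $\Ann_R(s)$ and satisfies $xm=0$.
 Hence $ty=0$.
\end{proof}

\begin{cor} \label{bounded}
 If the $S$-torsion in $R$ is bounded, then the equivalence
\eqref{matlis} holds for all seven symbols, whatever the projective
dimension of $S^{-1}R$.
\end{cor}

\begin{proof}
 Let $t\in S$ annihilate the torsion of~$R$.
 If $stx\in I$, then $stx=sty$ for some $y\in I$ by Lemma~\ref{bar}.
 Hence $t(x-y)=0$ and $tx\in I$.
 So condition~(iii) holds.
\end{proof}

 Condition~(iii) is weaker than~\eqref{conditions} even in projective
dimension~$1$.
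 For example, take the square-zero extension $R=\Z\oplus\Q/\Z$ and
the set $S$ of positive integers.
 Then $\overline R=\Z$, while $\Hom_R(U/R,R)\ne0$.
 The next example shows that some condition is needed even for
an equivalence unrelated to~$\Phi^\star$.

\begin{ex} \label{counterexample}
 Let $k$ be a field and $A_n=k[s]/(s^n)$ for $n\ge2$.
 Let $R\subset\prod_nA_n$ be the sum of the diagonal copy of $k[s]$ and
the ideal $\bigoplus_nA_n$, and let $S$ consist of the powers of~$s$.
 We claim that $\sD^\bb(\sT)$ and $\sD^\bb(\sC)$ are not equivalent.

 Here $\pd_RU\le1$, so $\sC$ is an abelian category with exact
products~\cite[Lemma~1.9 and Theorem~3.4(a)]{PMat}.
 Hence every object of $\sD^\bb(\sC)$ has a countable power, computed
termwise.
 We show that this fails in $\sD^\bb(\sT)$.

 Each $A_n$ is a self-injective direct factor of~$R$.
 Its socle $k_n$ has the injective resolution
$$
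 A_n\xrightarrow{\ s\ }A_n\xrightarrow{s^{n-1}}A_n
 \xrightarrow{\ s\ }A_n\xrightarrow{s^{n-1}}\dotsb
$$
in~$\sT$.
 The product of the objects $k_n$ in $\sD^+(\sT)$ is the torsion
subcomplex of the product of these resolutions.
 In every even degree $2i>0$, its cocycles form the module $\prod_nk_n$.
 If $(a_n)$ is annihilated by $s^j$, then $s^{n-1}a_n=0$ for $n>j$.
 So the coboundaries lie in $\bigoplus_nk_n$, and the product has
unbounded cohomology.

 Put $Y=\bigoplus_nk_n$.
 The countable power $P$ of $Y$ in $\sD^+(\sT)$ exists by the same
construction.
 It contains the above product as a direct summand, so it is unbounded.
 Suppose that $Y$ has a countable power $P'$ in $\sD^\bb(\sT)$.
 Then the natural map $P'\to P$ induces bijections on the morphisms from
all bounded complexes.
 Its cone is bounded below and receives no nonzero morphisms from
bounded complexes.
 So the cone has no lowest nonzero cohomology module, and $P'\simeq P$.
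 This is a contradiction.
\end{ex}

\Section{Exact and Abelian Models}

 In this section $S$ consists of nonzero-divisors, and $K=U/R$.
 We will use the following result~\cite[Theorem~6.6(a) and
Remark~6.8]{PMat}, which needs no assumption on $\pd_RU$.
 For a conventional symbol, the functor
$\sD^\star(\sT)\to\sD^\star(R\modl)$ is fully faithful, and its image
consists of the complexes with torsion cohomology.

 Let $\sC^\ind$ denote the category $\sC$ with the Quillen exact
structure induced from $R\modl$.
 Let $\sC^\str$ be the category of \emph{strong} contramodules, defined
by $\Ext^n_R(U,C)=0$ for all $n\ge0$, also with the induced exact
structure.
 The notation $\sD^\star(\sC^\ind)$ and $\sD^\star(\sC^\str)$ refers to
the usual derived categories of these exact categories.
 (Derived categories of similar perpendicular exact categories occur
in tilting theory~\cite{CX2}.)

\begin{thm} \label{exact-models}
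\textup{(a)} The functor\/ $\sD^\bb(\sC^\ind)\to\sD^\bb(\sC)$ is
an equivalence if and only if\/ $\pd_RU\le1$. \par
\textup{(b)} The functor\/ $\sD^\bb(\sC^\str)\to\sD^\bb(\sC)$ is
an equivalence if and only if\/ $\pd_RU<\infty$.
 In this case\/
$\sD^\star(\sC^\str)\simeq\sD^\star(\sC)\simeq\sD^\star(\sT)$ for all seven
symbols.
\end{thm}

\begin{proof}
 Part~(a): if $\pd_RU\le1$, then $\sC$ is closed under cokernels in
$R\modl$ \cite[Theorem~3.4(a)]{PMat}, and the two notions of exactness
agree.
 Conversely, assume that the functor is an equivalence.
 Then every kernel--cokernel pair in $\sC$, viewed as a complex, vanishes
in $\sD^\bb(\sC^\ind)$.
 So it is an exact sequence of modules.

 Let $P_\bu$ be a projective resolution of~$U$.
 The complex $\Delta(P_\bu)$ is $u$-acyclic, hence exact in $\sC$, hence
exact in $\sC^\ind$.
 It is bounded above, and its terms are projective in $\sC^\ind$ by
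adjunction.
 So it is contractible, and
$$
 \Ext^n_R(U,C)=H^n\Hom_R(\Delta(P_\bu),C)=0
$$
for all $C\in\sC$ and all~$n$.
 Since $U$ is flat, $\Ext^n_R(U,W)=0$ for $W\in\sW$ and $n\ge1$.
 Therefore $\Ext_R^n(U,A)\simeq\Ext_R^n(U,\Delta(A))=0$ for all cospecial
$A$ and $n\ge2$.
 Every module is the quotient of a free module by a submodule, and both
are cospecial.
 Hence $\Ext^2_R(U,{-})=0$.

 Part~(b): we have $\RHom_R(K,W)=0$ for $W\in\sW$, and
$\RHom_R(K,C)\simeq C[-1]$ for $C\in\sC^\str$.
 So $\RHom_R(K,{-})$ is defined on $\sD_u^\bb(\sA)\simeq\sD^\bb(\sC)$,
and it takes the image of $\sD^\bb(\sC^\str)$ to complexes with bounded
cohomology.
 If that image is everything, then for each module $M$ we have
$\Ext_R^n(U,M)=0$ for $n\gg0$.
 Taking for $M$ a product of modules $M_n$ with $\Ext^n_R(U,M_n)\ne0$,
we see that $\pd_RU$ cannot be infinite.

 Now assume that $\pd_RU<\infty$.
 We use the following fact and its dual~\cite[Proposition~A.5.6]{Pcosh}.
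 Suppose that a full subcategory of an idempotent complete exact category
is closed under extensions and kernels of admissible epimorphisms, and
that all objects have resolutions of bounded length by its objects.
 Then the inclusion induces equivalences of the derived categories for
all seven symbols.

 Let $\sG\subset\sT$ consist of the modules $M$ with $\Ext_R^n(K,M)=0$
for all $n>0$.
 It contains the injective objects of $\sT$, and it is closed under
extensions and cokernels of monomorphisms.
 Since $\pd_RK<\infty$, we get $\sD^\star(\sG)\simeq\sD^\star(\sT)$.

 Let $\sG'\subset\sC^\str$ consist of the $S$-torsion-free modules.
 A module $M\in\sG$ is a quotient of $\Hom_R(U,M)$.
 Its image $\Hom_R(K,M)=\RHom_R(K,M)$ lies in $\sG'$, because
$U\ot_R^{\mathbb L}K=0$.
 For any $C\in\sC^\str$, the complex $X=K^\bu[-1]\ot_RC$ satisfies
\begin{equation} \label{rhom}
 \RHom_R(K,X)\simeq\RHom_R(K,C)\simeq C[-1].
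\end{equation}
 If $C\in\sG'$, then $X\simeq(K\ot_RC)[-1]$, so $K\ot_RC\in\sG$.
 The functors $\Hom_R(K,{-})$ and $K\ot_R{-}$ are mutually inverse
between the torsion quotients of $U$-modules and the torsion-free
contramodules~\cite[Theorem~1.3]{BP}.
 They are exact on $\sG$ and $\sG'$, respectively.
 So they give an equivalence of exact categories $\sG\simeq\sG'$.

 For an arbitrary $C\in\sC^\str$, the complex $X$ has torsion cohomology
in the degrees $0$ and~$1$ only.
 Truncating an injective resolution in $\sT$, represent $X$ by a complex
$G^0\to G^1$ in $\sT$ with $G^0$ injective in~$\sT$.
 By~\eqref{rhom}, $G^1\in\sG$ and there is an exact sequence
$$
 0\rarrow\Hom_R(K,G^0)\rarrow\Hom_R(K,G^1)\rarrow C\rarrow0.
$$
 The class $\sG'$ is closed under extensions and kernels of admissible
epimorphisms in $\sC^\str$.
 Hence $\sD^\star(\sG')\simeq\sD^\star(\sC^\str)$.

 We have obtained an equivalence
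$\sD^\star(\sT)\simeq\sD^\star(\sC^\str)$.
 By Remark~\ref{explicit}, its composition with the functor
$\sD^\star(\sC^\str)\to\sD^\star(\sC)$ is a shift of the equivalence of
Theorem~\ref{main}.
 So the latter functor is an equivalence.
\end{proof}

 We finish with a model that is abelian in every projective dimension.
 It rests on the tilting theorem of Positselski and
\v S\v tov\'\i\v cek~\cite[Section~2, Corollary~5.6, and
Theorem~7.1]{PS}, which in our setting reads as follows.
 Suppose that $T\in\sT$ has finite projective dimension in $\sT$, that
$\Ext^n_\sT(T,T^{(Y)})=0$ for all $n>0$ and all sets $Y$, and that no
nonzero object of $\sD(\sT)$ is right orthogonal to all the shifts of~$T$.
 Let $\fS=\Hom_R(T,T)^{\mathrm{op}}$, topologized by the annihilators
of finite subsets of~$T$.
 Then $\sD^\star(\sT)\simeq\sD^\star(\fS\contra)$ for all seven symbols.
 Here $\fS\contra$ is the category of left contramodules over
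the topological ring $\fS$, an abelian category with enough projective
objects.

 In~\cite{PS} this is applied to $T=K$ when $\pd_RU\le1$.
 In general we use instead a quotient of the divisible tilting module of
Fuchs, Facchini, and Salce~\cite{Fac,FS}.
 Let $T$ have generators $e_w$, indexed by the nonempty finite words $w$
in the alphabet $S$, and relations
$$
 s\,e_{ws}=e_w\qquad\text{for all words $w$ and all $s\in S$},
$$
where $e_w=0$ for the empty word.

\begin{thm}
 For this module $T$ and all seven symbols, there are triangulated
equivalences
$$
 \sD^\star(R\modl_{S\ctra})\simeq\sD^\star(R\modl_{S\tors})
 \simeq\sD^\star(\fS\contra).
$$
\end{thm}

\begin{proof}
 The first equivalence is Corollary~\ref{bounded}.
 For the second, let $T_n$ be defined by the generators and relations
involving words of length at most~$n$.
 The map $T_{n-1}\to T_n$ is a pushout of a direct sum of injective maps
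$s\colon R\to R$.
 So it is injective, and its cokernel is a direct sum of modules $R/sR$.
 Thus $T=\bigcup_nT_n$ is torsion.
 By the lemmas of Auslander and Eklof, $\pd_RT\le1$ and
$\Ext^1_R(T,D)=0$ for every module $D$ with $sD=D$ for all $s\in S$.
 The relations show that $D=T^{(Y)}$ is such a module.
 Since $\Ext$ in $\sT$ agrees with $\Ext_R$, the first two hypotheses of
the tilting theorem hold.

 Sorting the words by their first letter gives an exact sequence
$$
 0\rarrow\bigoplus\nolimits_{s\in S}R/sR\rarrow T\rarrow T^{(S)}\rarrow0.
$$
 So, if $X\in\sD(\sT)$ is right orthogonal to all the shifts of $T$,
then $\RHom_R(R/sR,X)=0$ for all $s\in S$.
 This means that $S$ acts invertibly on the torsion modules $H^n(X)$.
 Hence $X=0$.
\end{proof}

\bigskip
\begin{thebibliography}{99}

\bibitem{BC}
 S.~Bazzoni, S.~Crivei.
 One-sided exact categories.
\textit{J. Pure Appl. Algebra} \textbf{217}, 2013.

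\bibitem{BP}
 S.~Bazzoni, L.~Positselski.
 Matlis category equivalences for a ring epimorphism.
\textit{J. Pure Appl. Algebra} \textbf{224}, 2020.
 arXiv:1907.04973.

\bibitem{CX}
 H.~Chen, C.~Xi.
 Derived decompositions of abelian categories,~I.
\textit{Pacific J. Math.} \textbf{312}, 2021.
 arXiv:1804.10759.

\bibitem{CX2}
 H.~Chen, C.~Xi.
 Symmetric subcategories, tilting modules and derived recollements.
 arXiv:2106.05514.

\bibitem{Fac}
 A.~Facchini.
 A tilting module over commutative integral domains.
\textit{Comm. Algebra} \textbf{15}, 1987.

\bibitem{FS}
 L.~Fuchs, L.~Salce.
 $S$-divisible modules over domains.
\textit{Forum Math.} \textbf{4}, 1992.

\bibitem{GL}
 W.~Geigle, H.~Lenzing.
 Perpendicular categories with applications to representations and
sheaves.
\textit{J. Algebra} \textbf{144}, 1991.

\bibitem{HRS}
 D.~Happel, I.~Reiten, S.~O.~Smal\o.
 Tilting in abelian categories and quasitilted algebras.
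\textit{Mem. Amer. Math. Soc.} \textbf{120}, no.~575, 1996.

\bibitem{Harr}
 D.~K.~Harrison.
 Infinite abelian groups and homological methods.
\textit{Ann. of Math.} \textbf{69}, 1959.

\bibitem{HKRW}
 R.~Henrard, S.~Kvamme, A.-C.~van Roosmalen, S.-A.~Wegner.
 The left heart and exact hull of an additive regular category.
 arXiv:2105.11483.

\bibitem{HR}
 R.~Henrard, A.-C.~van Roosmalen.
 Derived categories of (one-sided) exact categories and their
localizations.
 arXiv:1903.12647.

\bibitem{Kap}
 I.~Kaplansky.
 The homological dimension of a quotient field.
\textit{Nagoya Math. J.} \textbf{27}, 1966.

\bibitem{KS}
 M.~Kashiwara, P.~Schapira.
 Categories and sheaves.
 Springer, 2006.

\bibitem{Mat}
 E.~Matlis.
 Cotorsion modules.
\textit{Mem. Amer. Math. Soc.} \textbf{49}, 1964.

\bibitem{Pcosh}
 L.~Positselski.
 Contraherent cosheaves.
 arXiv:1209.2995 (numbering as cited in~\cite{PMat}).

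\bibitem{PMat}
 L.~Positselski.
 Triangulated Matlis equivalence.
\textit{J. Algebra Appl.} \textbf{17}, 2018.
 arXiv:1605.08018.

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 The tilting-cotilting correspondence.
\textit{Int. Math. Res. Not.}, 2021, no.~1.
 arXiv:1710.02230.

\bibitem{Sch}
 A.~H.~Schofield.
 Representations of rings over skew fields.
 Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
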